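\documentclass[12pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{A short proof of the fractional diffusion limit\\
for a kinetic equation with an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komorowski, Olla and Ryzhik found the superdiffusive limit of a linear phonon
Boltzmann equation with an interface that reflects, transmits and absorbs. We give
a short analytic proof of their theorem. The main observation is that the limit
equation has only one bounded weak solution, even when nothing is imposed at the
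interface. It is therefore enough to pass to the limit against test functions
supported away from the interface, and this takes one energy estimate and one
explicit corrector. The proof applies to all bounded measurable initial data.
\end{abstract}

\section{Introduction}

Let $W_N(t,y,k)$ be the energy density of phonons at time $t\ge0$, position
$y\in\R_*:=\R\setminus\{0\}$ and frequency $k$ in the torus $\T=[-1/2,1/2]$. We
study the limit $N\to+\infty$ in the problem
\begin{equation}\label{kin}
N^{-\al}\partial_tW_N+N^{-1}\bar\omega'(k)\partial_yW_N=\gamma_0L_kW_N,
\qquad W_N(0,y,k)=W_0(y,k).
\end{equation}
Here $\bar\omega'=\omega'/(2\pi)$ is the group velocity of a dispersion relation
$\omega$, the constant $\gamma_0$ is positive, and
\[
L_kF(k)=\int_\T R(k,k')[F(k')-F(k)]dk',\qquad R(k):=\int_\T R(k,k')dk'.
\]
A phonon that reaches $y=0$ is transmitted, reflected or absorbed, with
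probabilities $p_+(k)$, $p_-(k)$ and $\fg(k)$, and the interface emits phonons at a
temperature $T$. Thus, for $0<\pm k<1/2$,
\begin{equation}\label{int}
W_N(t,0^\pm,k)=p_+(k)W_N(t,0^\mp,k)+p_-(k)W_N(t,0^\pm,-k)+\fg(k)T.
\end{equation}

We make the following assumptions.
\begin{itemize}
\item[(A1)] The kernel $R(k,k')$ is symmetric, and positive for $k,k'\ne0$. The
ratio $p(k,k')=R(k,k')/R(k)$ is bounded. The function $R(k)$ is continuous for
$k\neq0$, and $R(k)\sim R_0|\sin(\pi k)|^\beta$ as $k\to0$, with $R_0>0$ and
$\beta>1$.
\item[(A2)] The velocity $\bar\omega'$ is bounded, odd, non-negative on $(0,1/2)$,
and $\bar\omega'(0^+)=\omega_0'>0$.
\item[(A3)] The functions $p_\pm(k)$, $\fg(k)$ are non-negative, even and
continuous, their sum is $1$, and $\fg_0:=\fg(0)>0$. Without an argument, $p_\pm$
stands for $p_\pm(0)$.
\end{itemize}
These hold in the setting of \cite{kor}. There $p$ is smooth on $\T^2$, so it is
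bounded, and $R(k)=R(k_0)p(k_0,k)/p(k,k_0)$, with $k_0\ne0$ fixed, is continuous for
$k\ne0$. Condition (A2) describes an even acoustic dispersion relation,
$\omega(k)\sim2\omega_0'|\sin(\pi k)|$, in terms of its velocity. The sign of
$\bar\omega'$ is implicit in \cite{kor}: it is what makes the left side of
\eqref{int} the outgoing density.

From now on $\al=1+1/\beta\in(1,2)$. The limit equation is
\begin{equation}\label{lim}
\begin{aligned}
\partial_tW(t,y)={}&\hat c\;{\rm p.v.}\!\int_{yy'>0}q_\beta(y-y')[W(t,y')-W(t,y)]dy'\\
&+\hat c\int_{yy'<0}q_\beta(y-y')
[p_+W(t,y')+p_-W(t,-y')+\fg_0T-W(t,y)]dy',
\end{aligned}
\end{equation}
where $q_\beta$ is the kernel of the fractional Laplacian
$\Lambda_\beta=(-\partial_y^2)^{\al/2}$, and
\begin{equation}\label{const}
q_\beta(y)=\frac{c_\beta}{|y|^{1+\al}},\qquad
c_\beta=\frac{\Gamma(1+\al)\sin(\pi\al/2)}{\pi},\qquad
\hat c=\frac{(\omega_0')^{\al}}{\beta(\gamma_0R_0)^{1/\beta}\sin(\pi\al/2)}.
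\end{equation}

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. Let $W_0\in L^\infty(\R\times\T)$, and let $W_N$ solve
\eqref{kin}--\eqref{int}. Then, for every $t>0$ and every $G\in L^1(\R\times\T)$,
\begin{equation}\label{conv}
\lim_{N\to+\infty}\int_{\R\times\T}W_N(t,y,k)G(y,k)dydk
=\int_{\R\times\T}W(t,y)G(y,k)dydk,
\end{equation}
where $W$ is the unique bounded weak solution of \eqref{lim}, in the sense of
Definition~\ref{weak}, with the initial condition $\bar W_0(y)=\int_\T W_0(y,k)dk$.
\end{thm}

This contains the main result of Komorowski, Olla and Ryzhik
\cite[Theorem 1.1]{kor}, up to a correction of the constants. The values of
$c_\beta$ and $\hat c$ printed in the arXiv version of \cite{kor} are both negative,
and their product is not the one given by \eqref{const}. We take these to be
misprints; the product is computed in \eqref{levy} below. We do not need the
assumptions of \cite{kor} that $W_0$ is continuous and satisfies \eqref{int}, or that
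$p_\pm(k)$ are H\"older continuous at $k=0$.

The proof in \cite{kor} is probabilistic. It represents $W_N$ by a Markov process,
invokes a stable limit theorem, and establishes the joint convergence of the paths,
the crossing times and the crossing positions in the Skorokhod topologies. A second
approximation identifies the limit equation. Uniqueness is obtained separately, in an
energy class, for data that are integrable up to a constant.

Our argument goes as follows. Since $\fg_0>0$, the function
$|y|^\sigma+|y|^{-\sigma}$ is a strict supersolution of \eqref{lim} with $T=0$, when
$\sigma>0$ is small. It blows up at the interface and at infinity, so bounded
solutions obey a maximum principle with no boundary condition. This extends to weak
solutions, because they can be smoothed by averaging over time shifts and dilations.
Consequently, we need no information on the behavior of the limit at $y=0$. It
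suffices to show that weak-$*$ limit points of $W_N$ satisfy the equation in $\R_*$,
and we do this by testing \eqref{kin} against an explicit function. No result of
\cite{kor} is used, and the only tools beyond integration theory are weak-$*$
compactness and the spectral theorem.

The limit without an interface was obtained in \cite{bb,jko,mmm}. The test function
of Section~\ref{sec:test} comes from Mellet's moments method \cite{m}, which Ben
Abdallah, Mellet and Puel \cite{bmp} applied to degenerate collision frequencies.
Imposing the adjoint boundary condition on that function is an idea of \cite{as,cmp};
see also \cite{c} for specular reflection. Those three papers treat heavy-tailed
equilibria and $L^2$ data. Uniqueness of the limit is left open in \cite{as,cmp}, and
in the specular case of \cite{c} it is proved in an energy class. For the present
interface, the diffusive regime was treated in \cite{bko}. Bogdan, Komorowski and
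Marino \cite{bkm} used $\Gamma$-convergence of Dirichlet forms, together with the
probabilistic representation, for product kernels and an absorption probability that
vanishes logarithmically at $k=0$. That case is not covered here. Deducing uniqueness
from a supersolution that blows up goes back to Khas'minskii \cite{kh}, power
functions are standard barriers for stable-like operators on a half-line \cite{bbc},
and smoothing by a group action is classical. What we add is the use of these devices
to remove the interface condition from the limit problem (Theorem~\ref{uniq}), and
the weighted estimates that let the moments method handle merely bounded data.

\section{Some preliminaries}

We abbreviate
\[
v=\bar\omega',\qquad r(k,k')=\gamma_0R(k,k'),\qquad r(k)=\gamma_0R(k),\qquad
L=\gamma_0L_k.
\]
Constants $c,C>0$ may depend on the test function and on the time interval, but never
on $N\ge1$. By (A1) and the symmetry of the kernel,
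\begin{equation}\label{rr}
c|k|^\beta\le r(k)\le C|k|^\beta,\qquad r(k,k')\le C\sqrt{r(k)r(k')}.
\end{equation}

\subsection{The kinetic interface problem}

Let $D_t=\partial_t+N^{\al-1}v(k)\partial_y$ be the derivative along the
characteristics $t\mapsto(t,y+N^{\al-1}v(k)t,k)$. The interface cuts each of them into
at most two pieces. We call a bounded measurable function $F(t,y,k)$
\emph{admissible} if it is Lipschitz on the pieces of almost every characteristic. Its
limits along the characteristics at the interface are denoted by
\[
F^\inn(t,k)=F(t,0^\mp,k),\qquad F^\out(t,k)=F(t,0^\pm,k),\qquad \pm v(k)>0.
\]
Set
\[
Bf(k)=p_+(k)f(k)+p_-(k)f(-k).
\]
Since $p_\pm(k)$ and $|v(k)|$ are even and $p_+(k)+p_-(k)\le1$, the operator $B$ is a
symmetric contraction on $L^2(|v|dk)$. In terms of $u_N=W_N-T$ and $u_0=W_0-T$, the
problem \eqref{kin}--\eqref{int} reads
\begin{equation}\label{u}
D_tu_N=N^\al Lu_N,\qquad u_N^\out=Bu_N^\inn,\qquad u_N(0)=u_0.
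\end{equation}

\begin{df}
We say that $W_N$ is a solution of \eqref{kin}--\eqref{int} if $u_N$ is admissible and
\eqref{u} holds almost everywhere.
\end{df}

The classical solutions of \cite{kor} are solutions in this sense. The following
elementary fact is proved in the Appendix.

\begin{prop}\label{exist}
There is exactly one solution, and $\|u_N(t)\|_\infty\le\|u_0\|_\infty$ for all
$t\ge0$.
\end{prop}

By linearity, we may and shall assume that $|u_N|\le1$.

Suppose that $F$ is admissible and that $F(t_1)$, $F(t_2)$ and $D_tF$ are integrable.
Then
\begin{equation}\label{green}
\Big[\int_{\R\times\T}F\,dydk\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_{\R\times\T}D_tF\,dydkdt
+N^{\al-1}\int_{t_1}^{t_2}\!\!\int_\T|v|(F^\out-F^\inn)dkdt.
\end{equation}
To see this, integrate $D_tF$ along each characteristic, add the jump
$F^\out-F^\inn$ at the crossing time, and integrate over the starting points. The
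starting point and the crossing time are related by $|dy|=N^{\al-1}|v|dt$.

\subsection{The limit equation and its weak solutions}

For a function $F$ on $\R_*$ and $y\in\R_*$, let
\[
F^y(y')=\begin{cases}F(y'),&yy'>0,\\ p_+F(y')+p_-F(-y'),&yy'<0,\end{cases}
\]
and
\begin{equation}\label{cL}
\cL F(y)=\hat c\;{\rm p.v.}\!\int_\R q_\beta(y-y')[F^y(y')-F(y)]dy'.
\end{equation}
This makes sense whenever $F\in C^2(\R_*)$ and $F(y)(1+|y|)^{-1-\al}$ is integrable.
Equation \eqref{lim} says that $\partial_tU=\cL U$ for $U=W-T$. We can also write
$\cL=\hat c(J-\Lambda_\beta)$, where
\[
JF(y)=\int_{yy'<0}q_\beta(y-y')[p_-F(-y')+(p_+-1)F(y')]dy'.
\]
If $G\in C_0^\infty(\R_*)$, then $\Lambda_\beta G$ and $JG$ are bounded by
$C(1+|y|)^{-1-\al}$, so $\cL G\in L^1(\R)$. The next definition is
\cite[Definition 2.3]{kor}.

\begin{df}\label{weak}
A bounded measurable function $W(t,y)$ is a weak solution of \eqref{lim} with the
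initial condition $\bar W_0$ if, for all $t_0>0$ and
$G\in C_0^\infty([0,t_0]\times\R_*)$,
\[
\int_\R W(t_0)G(t_0)dy-\int_\R\bar W_0G(0)dy
=\int_0^{t_0}\!\!\int_\R\big\{W(\partial_tG-\hat c\Lambda_\beta G)
+\hat c\,G\,J(W-T)\big\}dydt.
\]
\end{df}

The kernel of $J$, equal to $p_-q_\beta(y+y')$ for $yy'>0$ and to
$(p_+-1)q_\beta(y-y')$ for $yy'<0$, is symmetric. Moreover,
$\int\Lambda_\beta G\,dy=0$. Hence, with $U=W-T$ and $\bar u_0=\bar W_0-T$, the
definition is equivalent to
\begin{equation}\label{wk}
\int_\R U(t_0)G(t_0)dy-\int_\R\bar u_0G(0)dy
=\int_0^{t_0}\!\!\int_\R U(\partial_tG+\cL G)dydt.
\end{equation}
Although the test functions vanish near the interface, \eqref{wk} determines $U$.

\begin{thm}\label{uniq}
Two bounded weak solutions of \eqref{lim} with the same initial condition coincide,
for each $t>0$, at almost every $y$.
\end{thm}

The proof, given in Section~\ref{sec:uniq}, does not involve the kinetic equation.

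\section{Relaxation in frequency for the kinetic equation}

The operator $L$ is bounded and self-adjoint on $L^2(\T)$, and
\[
-\int_\T fLf\,dk=\frac12\int_{\T^2}r(k,k')[f(k)-f(k')]^2dkdk'.
\]
So $L\le0$, and its null space consists of the constants. The left side equals
$\langle(I-P)f,f\rangle$ in $L^2(r\,dk)$, where $P$ has the symmetric kernel
$r(k,k')/(r(k)r(k'))$ with respect to $r\,dk$. By \eqref{rr}, $P$ is Hilbert--Schmidt.
Thus its top eigenvalue $1$ is simple and isolated, which means that
\begin{equation}\label{gap}
-\int_\T fLf\,dk\ge c_0\int_\T r\,(f-\langle f\rangle)^2dk,\qquad
\langle f\rangle:=\frac{\int_\T rf\,dk}{\int_\T r\,dk},
\end{equation}
for some $c_0>0$. We set
\[
\rho_N=\langle u_N\rangle,\qquad \bar u_N=\int_\T u_Ndk,\qquad
w_\theta(y)=(1+y^2)^{-(1+\theta)/2}.
\]

\begin{lemma}\label{energy}
For $\theta\in(0,1]$ and $t_0>0$, we have
\[
I_N:=N^\al\int_0^{t_0}\!\!\int_{\R\times\T}w_\theta\,r\,(u_N-\rho_N)^2dydkdt\le C.
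\]
\end{lemma}

\begin{proof}
Apply \eqref{green} to $F=w_\theta u_N^2$. The interface term is non-positive, as $B$
is a contraction. Using \eqref{gap} and $|w_\theta'|\le w_\theta$, we get
\begin{equation}\label{en}
2c_0I_N\le\|w_\theta\|_{L^1}
+N^{\al-1}\int_0^{t_0}\!\!\int_\R w_\theta\Big|\int_\T vu_N^2dk\Big|dydt.
\end{equation}
Since $v$ is odd, we may replace $u_N^2$ by $u_N^2-\rho_N^2$ in the last integral.
Young's inequality and the bounds $|u_N|,|\rho_N|\le1$ give
\[
|v(u_N^2-\rho_N^2)|\le C|u_N-\rho_N|
\le c_0Nr\,(u_N-\rho_N)^2+C\min\{1,(Nr)^{-1}\}.
\]
The first term contributes $c_0I_N$ to \eqref{en}. The contribution of the second is
bounded, because the substitution $k=N^{-1/\beta}\xi$ shows that
\[
N^{\al-1}\int_\T\min\{1,(Nr)^{-1}\}dk\le C\int_\R\min\{1,|\xi|^{-\beta}\}d\xi<+\infty.
\qedhere
\]
\end{proof}

The next lemma removes the dependence on $k$ at each fixed time.

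\begin{lemma}\label{relax}
For every $t>0$, we have $u_N(t)-\bar u_N(t)\to0$ weakly-$*$ in
$L^\infty(\R\times\T)$. In particular, $\rho_N(t)-\bar u_N(t)\to0$ weakly-$*$ in
$L^\infty(\R)$.
\end{lemma}

\begin{proof}
The products $G(y)\psi(k)$, with $G\in C_0^\infty(\R_*)$ and $\psi\in L^\infty(\T)$,
span a dense subspace of $L^1(\R\times\T)$. It is therefore enough to show that
$\int u_N(t)G\psi\,dydk\to0$ when $\int\psi\,dk=0$. Fix $\tau>0$, let
$\psi_s=e^{N^\al(t-s)L}\psi$, and, for large $N$, apply \eqref{green} to
$F=u_N(s)G\psi_s$ on the interval $t-\tau N^{-\al}\le s\le t$. There is no interface
term, and the two terms containing $L$ cancel after integration in $k$. Only
$N^{\al-1}vG'u_N\psi_s$ remains, and $\|\psi_s\|_{L^2}\le\|\psi\|_{L^2}$. Hence
\[
\Big|\int_{\R\times\T}u_N(t)G\psi\,dydk\Big|
\le\|G\|_{L^1}\|e^{\tau L}\psi\|_{L^2}+\frac{C\tau}{N}.
\]
Let $N\to+\infty$ and then $\tau\to+\infty$. As $\psi$ is orthogonal to the null space
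of $L$, the spectral theorem gives $\|e^{\tau L}\psi\|_{L^2}\to0$.
\end{proof}

\section{The corrected test functions and their convergence}\label{sec:test}

Fix $G\in C_0^\infty([0,t_0]\times\R_*)$. Time is only a parameter in this section. We
omit it from the notation, and all bounds are uniform in $t\in[0,t_0]$. The signed
mean free path
\[
\ell=\ell_N(k):=\frac{v(k)}{Nr(k)}
\]
satisfies, by \eqref{rr},
\begin{equation}\label{ell}
|\ell_N(k)|\le\frac{C}{N|k|^\beta},\qquad
c|\ell_N(k)|\le|\ell_N(-k)|\le C|\ell_N(k)|.
\end{equation}
Let
\[
A_\ell G(y)=\int_0^\infty e^{-s}G(y+s\ell)ds,\qquad \varphi(k)=A_{\ell_N(k)}G(0),
\]
and define
\begin{equation}\label{GN}
G_N(y,k)=A_\ell G(y)+1_{[y\ell<0]}\,e^{y/\ell}\,(B\varphi-\varphi)(k).
\end{equation}
When $\ell=0$, this is just $G(y)$. An integration by parts gives
$\ell\,\partial_yA_\ell G=A_\ell G-G$, and the traces of $G_N$ are
$G_N^\out=\varphi$ and $G_N^\inn=B\varphi$. Therefore
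\begin{equation}\label{adj}
\ell\,\partial_yG_N=G_N-G\quad\text{for }y\ne0,\qquad G_N^\inn=BG_N^\out.
\end{equation}

\begin{lemma}\label{bounds}
We have
\begin{align}
|G_N-G|&\le C|\ell|^\theta w_\theta(y),&&0\le\theta\le1,\label{b1}\\
|G_N-G-\ell G'|&\le C|\ell|^\theta w_\theta(y),&&1\le\theta\le2.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Let $G$ be supported in $[-b,b]$. Taylor's formula gives
\[
|A_\ell G-G|\le C\min\{1,|\ell|\},\qquad
|A_\ell G-G-\ell G'|\le C\min\{|\ell|,\ell^2\}.
\]
Since $G(0)=G'(0)=0$, these bounds and \eqref{ell} imply
$|\varphi(\pm k)|\le C\min\{1,\ell^2\}$. This proves both claims for $|y|\le2b$. For
$|y|>2b$ we have $G(y)=G'(y)=0$, and the substitution $y'=y+s\ell$ shows that
\[
|A_\ell G(y)|\le C|\ell|^{-1}e^{-|y|/(2|\ell|)},\qquad
|\varphi(\pm k)|\le C|\ell|^{-1}.
\]
Thus $|G_N|\le C|\ell|^{-1}e^{-|y|/(2|\ell|)}\le C|\ell|^\theta|y|^{-1-\theta}$ there,
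for all $\theta\in[0,2]$.
\end{proof}

Taking $\theta=1/(2\beta)$ in \eqref{b1} and using \eqref{ell}, we see that
\begin{equation}\label{L1}
\|G_N-G\|_{L^1(\R\times\T)}\le CN^{-1/(2\beta)}.
\end{equation}

\begin{lemma}\label{gen}
The functions $\cL_NG:=N^\al\int_\T r\,(G_N-G)dk$ converge to $\cL G$ in
$L^1([0,t_0]\times\R)$.
\end{lemma}

\begin{proof}
Note that $\int r\ell\,dk=N^{-1}\int v\,dk=0$. With $k=N^{-1/\beta}\xi$, we obtain
\[
\cL_NG=\int_{|\xi|<N^{1/\beta}/2}Nr(k)\,[G_N-G-\ell G']\,d\xi.
\]
By \eqref{rr}, \eqref{ell} and \eqref{b2} with $\theta=1$ and $\theta=2$, the integrand
is bounded by $C\min\{1,|\xi|^{-\beta}\}w_1(y)$, an integrable function of $(\xi,y)$.
So it remains to compute the pointwise limit. For fixed $\xi\ne0$ we have
$p_\pm(k)\to p_\pm$ and
\[
Nr(k)\to r_0|\xi|^\beta,\qquad \ell_N(\pm k)\to\pm\lambda,\qquad\text{where}\quad
r_0=\gamma_0R_0\pi^\beta,\quad
\lambda=\frac{\omega_0'\,{\rm sgn}\,\xi}{r_0|\xi|^\beta}.
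\]
Hence $G_N(y,k)$ tends to
\[
A_\lambda G(y)+1_{[y\lambda<0]}e^{y/\lambda}
\big[(p_+-1)A_\lambda G(0)+p_-A_{-\lambda}G(0)\big]
=\int_0^\infty e^{-s}G^y(y+s\lambda)ds.
\]
To check this equality when $y\lambda<0$, split the last integral at $s=-y/\lambda$.
Writing $z=s\lambda$, we conclude that $\cL_NG$ converges in $L^1$ to
\begin{equation}\label{LK}
\int_\R[G^y(y+z)-G(y)-zG'(y)]\,\nu(z)dz,
\end{equation}
where
\begin{equation}\label{levy}
\nu(z)=\int_0^\infty\frac{r_0^2\xi^{2\beta}}{\omega_0'}
\exp\Big\{-\frac{r_0\xi^\beta|z|}{\omega_0'}\Big\}d\xi
=\frac{\Gamma(1+\al)(\omega_0')^\al}{\beta r_0^{1/\beta}|z|^{1+\al}}
=\hat c\,q_\beta(z).
\end{equation}
The use of Fubini's theorem is justified, since for $y\neq0$ the bracket in \eqref{LK}
is $O(\min\{|z|,z^2\})$ and $1<\al<2$. The term $zG'(y)$ is odd in $z$, so \eqref{LK}
equals $\cL G(y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

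Let $G\in C_0^\infty([0,t_0]\times\R_*)$, and apply \eqref{green} to $F=u_NG_N$. The
interface term vanishes by \eqref{u}, \eqref{adj} and the symmetry of $B$:
\[
\int_\T|v|\,(Bu_N^\inn)\,G_N^\out dk=\int_\T|v|\,u_N^\inn\,(BG_N^\out)dk.
\]
Away from the interface, the same two equations give
\[
D_tF=u_N(\partial_tG)_N+N^\al\big[G_NLu_N+r\,(G_N-G)u_N\big].
\]
We have $\int GLu_Ndk=0$, since $G$ does not depend on $k$, and
$Lu_N+ru_N=\int r(k,k')u_N(k')dk'$. It follows that
\begin{equation}\label{id}
\int_\T D_tF\,dk=\int_\T u_N(\partial_tG)_Ndk+\rho_N\cL_NG+E_N,
\end{equation}
with
\[
E_N=N^\al\int_{\T^2}r(k,k')\,[G_N(k)-G]\,[u_N(k')-\rho_N]\,dkdk'.
\]

To estimate $E_N$, choose $\theta$ with $\al/2<\theta<\min\{1,\al-1/2\}$, which is
possible because $1<\al<2$. Then $\beta(\theta-1/2)<1$, so that
\[
\int_\T\sqrt r\,|\ell|^\theta dk\le CN^{-\theta}\int_\T|k|^{-\beta(\theta-1/2)}dk
\le CN^{-\theta}.
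\]
Together with \eqref{rr} and \eqref{b1}, this gives
$|E_N|\le CN^{\al-\theta}w_\theta\int\sqrt r\,|u_N-\rho_N|dk'$. By the Cauchy--Schwarz
inequality and Lemma~\ref{energy},
\[
\int_0^{t_0}\!\!\int_\R|E_N|dydt\le CN^{\al/2-\theta}I_N^{1/2}\to0.
\]

We now insert \eqref{id} into \eqref{green}. By \eqref{L1}, the functions $G_N$ and
$(\partial_tG)_N$ can be replaced by $G$ and $\partial_tG$, with an error $o(1)$. By
Lemma~\ref{gen}, $\cL_NG$ can be replaced by $\cL G$. After that, Lemma~\ref{relax} and
dominated convergence in $t$ allow us to replace $\rho_N$ by $\bar u_N$. The result is
\begin{equation}\label{almost}
\int_\R\bar u_N(t_0)G(t_0)dy-\int_\R\bar u_0G(0)dy
=\int_0^{t_0}\!\!\int_\R\bar u_N(\partial_tG+\cL G)dydt+o(1).
\end{equation}

Every sequence $N\to+\infty$ has a subsequence along which $\bar u_N$ converges
weakly-$*$ in $L^\infty((0,+\infty)\times\R)$, say to $U$. Along it, the right side of
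\eqref{almost} converges for all $t_0$ and $G$. Take $G$ independent of $t$. As
$C_0^\infty(\R_*)$ is dense in $L^1(\R)$ and $|\bar u_N|\le1$, we deduce that
$\bar u_N(t_0)$ converges weakly-$*$ in $L^\infty(\R)$ for \emph{every} $t_0>0$. By
bounded convergence, the limit is $U(t_0)$ for almost every $t_0$, and we redefine $U$
at the remaining times so that this is always the case. Passing to the limit in
\eqref{almost} now gives \eqref{wk}, so $W=U+T$ is a bounded weak solution.

By Theorem~\ref{uniq}, $W$ does not depend on the subsequence. Hence
$\bar u_N(t)\to W(t)-T$ weakly-$*$ as $N\to+\infty$, for each $t>0$, and
Lemma~\ref{relax} turns this into \eqref{conv}. \qed

\section{Proof of Theorem \ref{uniq}}\label{sec:uniq}

Let $U$ be the difference of two bounded weak solutions with the same initial
condition, extended by zero to $t\le0$. By \eqref{wk},
\begin{equation}\label{dist}
\int_{\R^2}U(\partial_tG+\cL G)dydt=0\qquad
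\text{for all }G\in C_0^\infty(\R\times\R_*).
\end{equation}
It is enough to show that $U=0$ almost everywhere, since \eqref{wk} then implies that
$U(t_0)=0$ a.e.\ for each $t_0$. We will use the scaling property
\begin{equation}\label{scale}
\cL[F(a\,\cdot)](y)=|a|^\al(\cL F)(ay),\qquad a\ne0,
\end{equation}
which is immediate from \eqref{cL}.

\subsection*{Reduction to smooth solutions}

By \eqref{scale}, the function $U(a^\al(t-s),ay)$ also satisfies \eqref{dist}, for all
$s\in\R$ and $a>0$. Hence so does the bounded function
\[
V(t,y)=\int_0^\infty\!\!\int_\R U(a^\al(t-s),ay)\,\chi(s,a)\,dsda,\qquad
\chi\in C_0^\infty(\R\times(0,+\infty)).
\]
It vanishes for $t\le t_1$, with some $t_1$ that depends on $\chi$. It is smooth on
$\R\times\R_*$, because a change of variables puts all the dependence on $(t,y)$ into a
smooth kernel:
\[
V(t,y)=\frac1{|y|}\int_{yy'>0}\int_\R U(t',y')\,
\chi\Big(t-\Big(\frac{y}{y'}\Big)^\al t',\frac{y'}y\Big)
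\Big(\frac y{y'}\Big)^\al dt'dy'.
\]
The kernels of $J$ and $\Lambda_\beta$ are symmetric. Truncating the principal value
and using Fubini's theorem, we get $\int V\cL G\,dy=\int G\cL V\,dy$ for
$G\in C_0^\infty(\R_*)$. As $\cL V$ is continuous on $\R\times\R_*$, it follows that
$\partial_tV=\cL V$ at every point of this set.

\subsection*{The barrier and the maximum principle}

For $|\sigma|<1$, property \eqref{scale} gives
$\cL|y|^\sigma=m(\sigma)|y|^{\sigma-\al}$, where
\[
m(\sigma)=\hat c\,c_\beta\Big\{{\rm p.v.}\!\int_0^\infty
\frac{x^\sigma-1}{|x-1|^{1+\al}}dx
+\int_0^\infty\frac{(1-\fg_0)x^\sigma-1}{(1+x)^{1+\al}}dx\Big\}.
\]
The function $m$ is continuous, and $m(0)=-\hat c\,c_\beta\fg_0/\al<0$. This is the
only place where we use $\fg_0>0$. Fix $\sigma>0$ so small that $m(\pm\sigma)<0$. Then
\[
h(y)=|y|^\sigma+|y|^{-\sigma}\qquad\text{satisfies}\qquad \cL h<0\quad\text{on }\R_*.
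\]

Let $\delta>0$, and suppose that $V-\delta h$ is positive somewhere, at a time $t_2$.
Since $V$ is bounded and $h\to+\infty$ at zero and at infinity, $V-\delta h$ attains a
positive maximum over $[t_1,t_2]\times\R_*$ at some point $(t,y)$. Here $t>t_1$, so
$\partial_tV(t,y)\ge0$. The function $F=V(t,\cdot)-\delta h$ has a positive maximum at
$y$, and $p_++p_-\le1$. Therefore $F^y(y')\le F(y)$ for all $y'\neq0$, and
$\cL F(y)\le0$ by \eqref{cL}. This leads to the contradiction
\[
0\le\partial_tV(t,y)=\cL V(t,y)\le\delta\,\cL h(y)<0.
\]
Thus $V\le\delta h$ for all $\delta>0$. The same applies to $-V$, so $V\equiv0$. In
particular, $V(0,\pm1)=0$ for every $\chi$. This means that $U(-a^\al s,\pm a)=0$ for
almost all $(s,a)$, that is, $U=0$ almost everywhere. \qed

\appendix
\section{Proof of Proposition \ref{exist}}

Let $M=N^\al\sup r$. The operator $K=M+N^\al L$ preserves positivity and $K1=M$, so its
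norm on $L^\infty$ is $M$. The function $f=e^{Mt}u_N$ has to solve $D_tf=Kf$, with
$f^\out=Bf^\inn$ and $f(0)=u_0$. Writing $x=y-N^{\al-1}v(k)t$, set
\[
S_tF(y,k)=\begin{cases}F(x,k),&xy>0,\\
p_+(k)F(x,k)+p_-(k)F(-x,-k),&xy<0.\end{cases}
\]
This is a contraction on $L^\infty$. A backward characteristic meets the interface at
most once, and there it splits into two, with the weights $p_\pm(k)$. Integration along
these lines shows that the problem for $f$ is equivalent to
\[
f(t)=S_tu_0+\int_0^tS_{t-s}Kf(s)ds.
\]
This Volterra equation has exactly one solution that is bounded on bounded time
intervals. It is given by the iteration series, whose $n$-th term is bounded by
$\|u_0\|_\infty(Mt)^n/n!$. Hence $\|f(t)\|_\infty\le e^{Mt}\|u_0\|_\infty$, which is the
required bound on $u_N$. \qed

\end{document}
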